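\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{problem}{Problem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Classification of Legendrian submanifolds with conformal Maslov form]
{The classification of Legendrian submanifolds with conformal Maslov form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
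We classify the Legendrian submanifolds with conformal Maslov form in the unit
sphere $\mathbb S^{2n+1}$, $n\geq3$, in terms of minimal ones. No assumption is
made on curvature, completeness or the second fundamental form. Such a
submanifold is either a Calabi product of minimal Legendrian submanifolds, or a
warped product of one minimal Legendrian submanifold and a curve given by
quadratures. The main step shows that the principal direction hypothesis of
Castro--Montealegre--Urbano (Pacific J Math 199:269--302 2001) holds
automatically unless the Maslov form is parallel. This step is also valid in
every non-flat complex space form and for locally strongly convex centroaffine
Tchebychev hypersurfaces. In $\mathbb C^n$ the only exceptions are products of
Cornu spirals. We further prove, with no condition on the Maslov form, that a
closed Legendrian submanifold of constant sectional curvature $c\neq1$ is flat.
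\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

A basic question in submanifold geometry is how much larger than the class of
minimal submanifolds a class defined by a weaker condition on the mean curvature
vector really is. The model answer is the theorem of Chen \cite{Che73} and Yau
\cite{Yau74}: a surface with parallel mean curvature vector in a space form is
minimal in a totally umbilical submanifold, or lies in a three-dimensional one.
We prove a reduction theorem of this kind for Legendrian submanifolds of every
dimension $n\geq3$.

Let $(\varphi,\xi,\eta,g)$ be the standard Sasakian structure of $\mathbb
S^{2n+1}\subset\mathbb C^{n+1}$. An immersed submanifold $M^n$ is
\textit{Legendrian} if $\eta$ vanishes on it. Its mean curvature vector is then
$H=\varphi T$ for a tangent field $T$, whose dual one form is closed and is
called the Maslov form. One says that $M^n$ has \textit{conformal Maslov form}
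if $T$ is a conformal vector field, and that $H$ is \textit{$C$-parallel} if
$\nabla T=0$. The first condition was introduced for Lagrangian submanifolds by
Castro--Urbano \cite{CU93} and Ros--Urbano \cite{RU98} as the counterpart of
constant mean curvature, with the Whitney sphere in the role of the round
sphere. Its Legendrian version is due to Piti\c{s} \cite{Pit05}. The simplest
examples are the following (cf. \cite{CLU06,LW11}).

\begin{example}\label{exa:1.1}
Let $m_1+\cdots+m_\ell=n+1$, and let $\psi_j:N_j^{m_j-1}\to\mathbb S^{2m_j-1}$
be minimal Legendrian immersions, where $N_j$ is a point if $m_j=1$. Choose
$\alpha_j>0$ with $\sum\alpha_j^2=1$ and put $V_\alpha=\{x\in\mathbb R^\ell:
\sum\alpha_j^2x_j=0\}$. The Calabi product
\begin{equation}\label{eqn:1.1}
\Psi(x,y_1,\ldots,y_\ell)=\bigl(\alpha_1e^{\ii x_1}\psi_1(y_1),\ldots,
\alpha_\ell e^{\ii x_\ell}\psi_\ell(y_\ell)\bigr)
\end{equation}
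is a Legendrian immersion of $V_\alpha\times N_1\times\cdots\times N_\ell$ into
$\mathbb S^{2n+1}$ with $C$-parallel mean curvature vector. For $\ell=1$ it is
an arbitrary minimal Legendrian immersion. For $\ell=n+1$ it is called a
weighted Clifford immersion.
\end{example}

Under the assumption of constant sectional curvature, the minimal case was
settled by Yamaguchi--Kon--Ikawa and Cheng--He--Hu.

\begin{theoremA}[\cite{CHH21,YKI76}]
Up to local congruence, the totally geodesic sphere and the weighted Clifford
immersion with equal weights are the only minimal Legendrian submanifolds of
constant sectional curvature in $\mathbb S^{2n+1}$, $n\geq2$.
\end{theoremA}

Following partial results of Cheng--Li--Hu \cite{CLH26}, Luo and Xing recently
extended this theorem to the conformal Maslov class.

\begin{theoremB}[\cite{LX26}]
Up to local congruence, the totally geodesic sphere and the weighted Clifford
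immersions are the only Legendrian submanifolds of $\mathbb S^{2n+1}$, $n\geq2$,
with conformal Maslov form and constant sectional curvature.
\end{theoremB}

They also showed that a closed embedded member of the class with
$0\leq\sec_g\leq1$ is totally geodesic or a weighted Clifford torus. These
results leave the class itself undetermined.

\begin{problem}
Determine all Legendrian submanifolds of $\mathbb S^{2n+1}$ with conformal
Maslov form, with no hypothesis on their curvature.
\end{problem}

The closest earlier work is that of Ros--Urbano \cite{RU98} in $\mathbb C^n$ and
of Castro--Montealegre--Urbano \cite{CMU01} in non-flat complex space forms. They
described the Lagrangian submanifolds carrying a closed conformal vector field
which is \textit{assumed} to be a principal direction of its own shape operator,
and they gave global characterizations of the Whitney spheres. Their
construction leads to a second family.

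\begin{example}\label{exa:1.2}
Let $\psi:N^{n-1}\to\mathbb S^{2n-1}$ be a minimal Legendrian immersion and let
$\mu>0$. Let $\gamma=(\gamma_1,\gamma_2):I\to\mathbb S^3$ be a unit speed
Legendrian curve, so that $\gamma''=\ii a\gamma'-\gamma$ for a real function
$a$. Suppose that $r:=|\gamma_1|$ is positive and not constant, and that
\begin{equation}\label{eqn:1.2}
a+(n-1)b=(n+2)\mu r,\ \ \text{where}\ \ b:=\operatorname{Im}(\gamma_1'/\gamma_1).
\end{equation}
Then
\begin{equation}\label{eqn:1.3}
F_{\gamma,\psi}(t,y)=\bigl(\gamma_1(t)\psi(y),\gamma_2(t)\bigr)
\end{equation}
is a Legendrian immersion of $I\times N$ with conformal Maslov form and $\nabla
T\not\equiv0$. The curve is obtained by quadratures from
\begin{equation}\label{eqn:1.4}
b=\mu r+\lambda r^{-n-1},\ \ r'^2+r^2(1+b^2)=1,
\end{equation}
where $\lambda$ is a real constant. If $\lambda=0$ and $\psi$ is a totally
geodesic sphere, adding two poles gives a contact Whitney sphere (cf.
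\cite{CMU01,HY20}).
\end{example}

Our first main theorem says that there is nothing else.

\begin{theorem}\label{thm:1.1}
Let $M^n$ $(n\geq3)$ be a Legendrian submanifold in $\mathbb S^{2n+1}$ with
conformal Maslov form. Then exactly one of the following occurs:
\begin{enumerate}
\item[$(a)$] $H$ is $C$-parallel, and $M^n$ is locally congruent to a Calabi
product $\Psi$ of Example \ref{exa:1.1};
\item[$(b)$] the zeros of $H$ are isolated, and away from them $M^n$ is locally
congruent to an immersion $F_{\gamma,\psi}$ of Example \ref{exa:1.2}.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:1.1}
Every non-minimal member of the class is therefore built explicitly from minimal
Legendrian submanifolds of lower dimension. These are arbitrary, so the
description cannot be reduced further. The theorem fails for $n=2$, see Remark
\ref{rem:3.1}.
\end{remark}

For complete submanifolds the classification is global.

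\begin{theorem}\label{thm:1.2}
Let $M^n$ $(n\geq3)$ be a complete Legendrian submanifold in $\mathbb S^{2n+1}$
with conformal Maslov form. Up to congruence, one of the following occurs:
\begin{enumerate}
\item[$(a)$] $M^n$ is covered by a Calabi product $\Psi$ with complete factors;
\item[$(b)$] the image of $M^n$ is a contact Whitney sphere;
\item[$(c)$] $M^n$ is covered by $F_{\gamma,\psi}:\mathbb R\times N\to\mathbb
S^{2n+1}$, where $\lambda\neq0$, $r$ is periodic and $N$ is complete. If $M^n$
is closed, then $N$ can be taken closed.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:1.1}
Let $M^n$ $(n\geq3)$ be a Legendrian submanifold in $\mathbb S^{2n+1}$ with
conformal Maslov form.
\begin{enumerate}
\item[(1)] If its scalar curvature is constant, then it is locally a Calabi
product of minimal Legendrian submanifolds.
\item[(2)] If it is complete with nonnegative Ricci curvature, then it is covered
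by such a product, or its image is a contact Whitney sphere.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:1.2}
A Calabi product with $\ell\geq2$ has a Euclidean factor, so it has constant
sectional curvature only if it is flat. Hence (1) and Theorem A give Theorem B
for $n\geq3$. Our proofs do not use Theorem B.
\end{remark}

The central part of the argument uses only the equations of Gauss and Codazzi,
and it applies in other geometries. Write $K$ for the cubic tensor of a
Legendrian or Lagrangian submanifold, or for the difference tensor of a
centroaffine hypersurface, and let $nT=\tr K$. A centroaffine hypersurface with
conformal $T$ is called a \textit{Tchebychev hypersurface} \cite{LW95}. The
closed locally strongly convex ones are ellipsoids \cite{CHV21}. We call $K$
\textit{pseudo-umbilical} at a point where $T\neq0$ if $K(T,\cdot)$ is a multiple
of the identity on $T^\perp$. In that case $T$ is a principal direction of
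$K(T,\cdot)$.

\begin{theorem}\label{thm:1.3}
Let $n\geq3$.
\begin{enumerate}
\item[(1)] Let $M^n$ be a Lagrangian submanifold with conformal Maslov form in a
non-flat complex space form, or a locally strongly convex centroaffine
Tchebychev hypersurface. Then either $\nabla T=0$, or $K$ is pseudo-umbilical
wherever $T\neq0$.
\item[(2)] Let $M^n\subset\mathbb C^n$ be Lagrangian with conformal Maslov form.
Then each point of an open dense subset has a neighborhood on which $\nabla
T=0$, or $K$ is pseudo-umbilical, or $M^n$ is a product of $n$ Cornu spirals.
\end{enumerate}
\end{theorem}

Thus, for a non-parallel Maslov form, the hypothesis of \cite{CMU01} is always
satisfied. Our last result drops the other assumption of Theorem B.

\begin{theorem}\label{thm:1.4}
Let $M^n$ $(n\geq2)$ be a complete Legendrian submanifold in $\mathbb S^{2n+1}$
with constant sectional curvature $c\neq1$. Then $c\leq0$. If $c<0$, then $M^n$
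is simply connected and $\max_{B_R}\|H\|$ grows at least exponentially with the
radius $R$ of the geodesic ball $B_R$. In particular, if $M^n$ is closed, then
it is flat.
\end{theorem}

\begin{remark}\label{rem:1.3}
We do not decide whether the whole hyperbolic space can occur in Theorem
\ref{thm:1.4}, and we do not treat $c=1$. The flat case is not rigid: any
Legendrian curve may be used as a factor in \eqref{eqn:1.1} without changing the
induced metric.
\end{remark}

The main tool is a commutative algebra on $TM\oplus\mathbb R$. For flat metrics
this is the Frobenius algebra that links centroaffine geometry to the
associativity equations \cite{Dub96,Fer04}. In our setting it is not
associative, but multiplication by $T$ commutes with all other multiplications,
and this turns out to be enough.

Section \ref{sect:2} contains the structure equations and the definition of this
algebra. The two families of examples are examined in Section \ref{sect:3}. In
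Section \ref{sect:4} we analyze the eigenspaces of $K(T,\cdot)$, and the theorems
are proved in Section \ref{sect:5}.

\section{Preliminaries}\label{sect:2}

All manifolds are smooth and connected, and submanifolds are immersed. We write
$(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. When complex vectors occur, tensors on $M^n$ are
extended complex multilinearly. See \cite{Bla10} for background.

\subsection{Legendrian submanifolds and the tensor $K$}\label{sect:2.1}~

Let $F:M^n\to\mathbb S^{2n+1}$ be Legendrian, and identify $X$ with $F_*X$. Then
$TM\oplus\mathbb R\ii F$ is a Lagrangian subspace of $\mathbb C^{n+1}$. The
second fundamental form is $h=\varphi K$, and the flat connection $D$ of
$\mathbb C^{n+1}$ satisfies
\begin{equation}\label{eqn:2.1}
D_XF=X,\ \ D_XY=\nabla_XY+\ii K(X,Y)-g(X,Y)F.
\end{equation}
Put $K_X=K(X,\cdot)$ and $K^\flat(X,Y,Z)=g(K(X,Y),Z)$. The equations of Codazzi
and Gauss are the case $\tilde c=\varepsilon=1$ of
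\begin{equation}\label{eqn:2.2}
\begin{cases}
K^\flat\ \text{and}\ P:=\nabla K^\flat\ \text{are totally symmetric},\\
R(X,Y)=\tilde c\,X\wedge Y+\varepsilon[K_X,K_Y].
\end{cases}
\end{equation}
The same equations hold with $\varepsilon=1$ on a Lagrangian submanifold of a
complex space form of holomorphic sectional curvature $4\tilde c$. They hold with
$\varepsilon=-1$ and $\tilde c=\pm1$ on a locally strongly convex centroaffine
hypersurface.

In all cases $T$ is defined by $\tr K_X=ng(T,X)$. If $P_{XY}$ denotes the
endomorphism associated with $P(X,Y,\cdot,\cdot)$, then
\begin{equation}\label{eqn:2.3}
\tr P_{XY}=ng(\nabla_XT,Y).
\end{equation}
So $T$ is locally a gradient. In the Legendrian case \eqref{eqn:2.1} gives
$nT=\nabla\theta$, where $\theta=\arg\det(\ii F,e_1,\ldots,e_n)$ for a local
orthonormal frame $\{e_i\}$. We call $\theta$ the Legendrian angle. The scalar
curvature is then
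\begin{equation}\label{eqn:2.4}
\operatorname{scal}=n(n-1)+n^2\|T\|^2-\|K\|^2.
\end{equation}

\subsection{Conformal Maslov form}\label{sect:2.2}~

Since $T$ is locally a gradient, it is conformal if and only if
\begin{equation}\label{eqn:2.5}
\nabla_XT=\rho X
\end{equation}
for some function $\rho$. The next lemma is standard (cf. \cite{RU98}).

\begin{lemma}\label{lem:2.1}
Assume \eqref{eqn:2.5} with $T\not\equiv0$ and $n\geq2$. Then the zeros of $T$
are isolated, so $M_0:=\{T\neq0\}$ is connected. Each point of $M_0$ has a
neighborhood $I\times N$ on which
\begin{equation}\label{eqn:2.6}
g=dt^2+f(t)^2g_N,\ \ T=fE,\ \ E:=\partial_t,\ \ f=\|T\|,\ \ \rho=f'.
\end{equation}
The function $c:=-f''/f$ is globally defined on $M_0$, and
\begin{equation}\label{eqn:2.7}
\nabla\rho=-cT,\ \ R(X,Y)T=c(X\wedge Y)T.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eqn:2.5} we get $R(X,Y)T=X(\rho)Y-Y(\rho)X$, and hence
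$\operatorname{Ric}(T)=-(n-1)\nabla\rho$. So $(T,\rho)$ solves a linear
ordinary differential system along any curve. It follows that $\rho\neq0$ at each
zero of $T$, which is therefore isolated. On $M_0$ put $f=\|T\|$ and $E=T/f$.
Then $\nabla f=\rho E$ and $\nabla_XE=(\rho/f)(X-g(X,E)E)$. This gives
\eqref{eqn:2.6}, and \eqref{eqn:2.7} follows from $\rho=f'$.
\end{proof}

\subsection{An algebra attached to $K$}\label{sect:2.3}~

Given a function $\beta$, we make $\cA:=TM\oplus\mathbb R\one$ into a bundle of
commutative algebras with unit $\one$ by setting
\begin{equation}\label{eqn:2.8}
X\cdot Y=K(X,Y)-\beta g(X,Y)\one.
\end{equation}
Let $L_x$ be multiplication by $x\in\cA$. Then $\tr L_X=\tr K_X$, and the
symmetry of $K^\flat$ gives
\begin{equation}\label{eqn:2.9}
[L_X,L_Y]\one=0,\ \ [L_X,L_Y]Z=[K_X,K_Y]Z-\beta(X\wedge Y)Z.
\end{equation}
A linear map $\chi:\cA_p\to\mathbb C$ with $\chi(\one)=1$ and
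$\chi|_{T_pM}=g(V,\cdot)$ is multiplicative if and only if the complex vector $V$
satisfies
\begin{equation}\label{eqn:2.10}
K(V,Y)=g(V,Y)V+\beta Y\ \ \text{for all}\ Y.
\end{equation}
We call such a $V$ a \textit{character}, and we put $\Lambda(V):=g(V,V)-\beta$.

\begin{lemma}\label{lem:2.2}
Two distinct characters $V,V'$ at a point satisfy $g(V,V')=\beta$. If $\beta$ is
constant and $V$ is a smooth field of characters, then
\begin{equation}\label{eqn:2.11}
P(X,Y,V,V)=\Lambda(V)\,g(\nabla_XV,Y).
\end{equation}
In particular, $\nabla V$ is symmetric wherever $\Lambda(V)\neq0$.
\end{lemma}

\begin{proof}
Computing $K(V,V')$ in two ways gives $(g(V,V')-\beta)(V-V')=0$. Differentiating
\eqref{eqn:2.10} gives
\[
P(X,V,Y,Z)+K^\flat(\nabla_XV,Y,Z)=g(\nabla_XV,Y)g(V,Z)+g(V,Y)g(\nabla_XV,Z).
\]
Take $Z=V$ and use \eqref{eqn:2.10} once more.
\end{proof}

\section{Calabi products and warped products}\label{sect:3}

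We verify the assertions in Examples \ref{exa:1.1} and \ref{exa:1.2}. The factors
are allowed to be non-minimal at first, since this is needed in Section
\ref{sect:5}.

\begin{proposition}\label{pro:3.1}
For arbitrary Legendrian immersions $\psi_j$, the map \eqref{eqn:1.1} is a
Legendrian immersion with metric $\sum\alpha_j^2(dx_j^2+g_{N_j})$. Its field $T$
is tangent to $V_\alpha$ if and only if all $\psi_j$ are minimal, and in that
case $\nabla T=0$.
\end{proposition}

\begin{proof}
The first assertion follows by differentiation. The space $TM\oplus\mathbb R\ii
\Psi$ is the direct sum of the spaces $e^{\ii x_j}(TN_j\oplus\mathbb R\ii
\psi_j)$. Up to a constant, the Legendrian angle is therefore
$\sum m_jx_j+\sum\theta_j(y_j)$, where $\theta_j$ is the angle of $\psi_j$. The
rest follows from $nT=\nabla\theta$.
\end{proof}

\begin{proposition}\label{pro:3.2}
Let $\psi$ be any Legendrian immersion, and let $\gamma$ be any unit speed
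Legendrian curve with $\gamma_1\neq0$. Then \eqref{eqn:1.3} is a Legendrian
immersion with metric $dt^2+r^2g_N$. Its field $T$ is a multiple of $\partial_t$
if and only if $\psi$ is minimal.

If $\psi$ is minimal and \eqref{eqn:1.2} holds, then the Maslov form is
conformal, \eqref{eqn:1.4} holds, and
\begin{equation}\label{eqn:3.1}
\operatorname{scal}=n(n-1)+(n-1)(n+2)\bigl(\mu^2r^2-\lambda^2r^{-2n-2}\bigr)
-r^{-2}\|K_\psi\|^2.
\end{equation}
Assume moreover that $r$ is not constant and $I$ is maximal. If $\lambda\neq0$,
then $I=\mathbb R$ and $r$ is periodic. If $\lambda=0$, then $I$ is bounded and
$r\to0$ at both ends.
\end{proposition}

\begin{proof}
Write $\gamma_1'/\gamma_1=q+\ii b$, so that $q=r'/r$, and let $E=\partial_t$.
Differentiating \eqref{eqn:1.3} and comparing with \eqref{eqn:2.1}, we find for
$X,Y,Z\in TN$ that
\begin{equation}\label{eqn:3.2}
K(E,E)=aE,\ \ K(E,X)=bX,\ \ K^\flat(X,Y,Z)=r^2K_\psi^\flat(X,Y,Z).
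\end{equation}
Hence $nT=(a+(n-1)b)E+(n-1)r^{-2}T_\psi$. Under the stated assumptions $T$ is a
constant multiple of $r\partial_t$, which is conformal.

The equation $\gamma_1''=\ii a\gamma_1'-\gamma_1$ gives $b'=q(a-2b)$. With
\eqref{eqn:1.2} this becomes $(r^{n+1}b)'=\mu(r^{n+2})'$, which is the first
equation in \eqref{eqn:1.4}. The second is $|\gamma_1|^2+|\gamma_1'|^2=1$, valid
because the matrix $(\gamma,\gamma')$ is unitary. Now
$a=3\mu r-(n-1)\lambda r^{-n-1}$, and \eqref{eqn:3.1} follows from
\eqref{eqn:2.4} and
\begin{equation}\label{eqn:3.3}
\|K\|^2=a^2+3(n-1)b^2+r^{-2}\|K_\psi\|^2.
\end{equation}

Finally, $r$ is real analytic and satisfies $r'^2+U(r)=1$, where
$U(r)=r^2+(\mu r^2+\lambda r^{-n})^2$. We have
\[
\tfrac12r^{2n+1}U'(r)=2\mu^2r^{2n+4}+r^{2n+2}+(2-n)\mu\lambda r^{n+2}-n\lambda^2.
\]
If $\lambda\neq0$, Descartes' rule shows that $U$ has exactly one critical point
in $(0,\infty)$. Since $U\to\infty$ at both ends, $r$ is periodic. If
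$\lambda=0$, then $r''=-r-2\mu^2r^3$, and $r$ reaches $0$ in finite time in both
directions.
\end{proof}

\begin{remark}\label{rem:3.1}
For $n=2$ and conformal $T$, the traceless part of $K^\flat$ is the real part of
a holomorphic cubic differential, and only its modulus enters the Gauss equation.
Start from Example \ref{exa:1.2} with $\lambda\neq0$, and multiply this
differential by a non-real constant of modulus one. This produces a Legendrian
surface with the same $g$ and $T$, on which $T$ is not a principal direction of
$K_T$. So the restriction $n\geq3$ is necessary.
\end{remark}

\section{Legendrian submanifolds with conformal Maslov form}\label{sect:4}

In this section $n\geq3$, and $(g,K)$ satisfies \eqref{eqn:2.2} and
\eqref{eqn:2.5} for arbitrary $\tilde c\in\mathbb R$ and $\varepsilon=\pm1$. We
work on $M_0$, with $f$ and $c$ as in Lemma \ref{lem:2.1}, and we set
\begin{equation}\label{eqn:4.1}
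A:=K_T,\ \ \beta:=\varepsilon(c-\tilde c),\ \ \cR(X,Y):=R(X,Y)-c\,X\wedge Y.
\end{equation}
The algebra $\cA$ is formed with this $\beta$. By \eqref{eqn:2.9}, $[L_X,L_Y]$
kills $\one$ and equals $\varepsilon\cR(X,Y)$ on $TM$. Let $\cD$ be the span of
$T,AT,A^2T,\ldots$. The powers of $T$ in $\cA$ span $\cD\oplus\mathbb R\one$.

\subsection{The tensor $A$ and the parallel case}\label{sect:4.1}~

\begin{lemma}\label{lem:4.1}
$A$ is a Codazzi tensor with trace $nf^2$. For all $x\in\cA$ and $X\in TM$,
\begin{equation}\label{eqn:4.2}
L_TL_x=L_xL_T=L_{T\cdot x},\ \ [A,K_X]=\beta\,T\wedge X.
\end{equation}
Moreover, $\cR(Z,\cdot)=0$ for every $Z\in\cD$.
\end{lemma}

\begin{proof}
The expression $g((\nabla_XA)Y,Z)=P(X,T,Y,Z)+\rho K^\flat(X,Y,Z)$ is totally
symmetric, and $\tr A=ng(T,T)$. By \eqref{eqn:2.7} and the pair symmetry of
curvature tensors, $\cR(T,\cdot)=0$. Hence $L_T$ commutes with every $L_x$, and
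$[A,K_X]=\beta T\wedge X$. Also $L_{T\cdot x}y=L_yL_Tx=L_TL_yx=L_TL_xy$. By
induction, multiplication by any element of $\cD$ is a polynomial in $L_T$, so it
commutes with every $L_x$.
\end{proof}

We recall two facts about Codazzi tensors (cf. \cite[16.11]{Bes87}). Let $\cE$ be
a smooth eigendistribution of $A$ with eigenvalue $\nu$. For sections $X,Y$ of
$\cE$ we have $(\nabla_XA)Y=X(\nu)Y+(\nu-A)\nabla_XY$. The symmetry of $\nabla A$
then shows that there is a section $\sigma$ of $\cE^\perp$ such that
\begin{equation}\label{eqn:4.3}
g(\nabla_XY,Z)=-g(X,Y)g(\sigma,Z),\ \ Z(\nu)=g((A-\nu)\sigma,Z)
\end{equation}
for all $Z\perp\cE$. It also shows that $\nu$ is constant along $\cE$ when
$\dim\cE\geq2$.

\begin{lemma}\label{lem:4.2}
On an open set where $\rho\equiv0$, one has $\nabla A=0$.
\end{lemma}

\begin{proof}
Here $T$ is parallel, $c=0$ and $R=\cR$. Since $[L_X,L_Y]$ commutes with $L_T$,
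the operator $R(X,Y)$ commutes with $A$. Thus the second covariant derivatives of
$A$ commute, and the Codazzi equation gives $\Delta A=\operatorname{Hess}(\tr
A)=0$. Taking the trace of $L_T^2=L_{T\cdot T}$, we obtain
\[
\|A\|^2=ng(AT,T)-(n-1)\beta f^2.
\]
As $\beta$ and $f$ are constant, it follows that
$2\|\nabla A\|^2=\Delta\|A\|^2=ng((\Delta A)T,T)=0$.
\end{proof}

\subsection{The eigenspaces of $A$ when $\beta\neq0$}\label{sect:4.2}~

We call an eigenspace of $A$ \textit{passive} if it is orthogonal to $T$.

\begin{lemma}\label{lem:4.3}
Consider a point where $\beta\neq0$. Every non-passive eigenspace is a line, and
$\cD$ is the sum of these lines. Let $\cE$ be a passive eigenspace with
eigenvalue $\nu$, dimension $d$ and orthogonal projection $\Pi$. Define
$V\in\cE^\perp$ by $(A-\nu)V=\beta T$, and put $\Lambda=\|V\|^2-\beta$. Then, for
$X\in\cE$, $Z\perp\cE$ and arbitrary $W$,
\begin{gather}
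K(Z,X)=g(V,Z)X,\ \ \cR(Z,X)=0,\ \ K(V,Z)=g(V,Z)V+\beta Z,\label{eqn:4.4}\\
\tr(\Pi K_W)=d\,g(V,W),\ \ n\nu=(d+1)\Lambda+(n+1)\beta.\label{eqn:4.5}
\end{gather}
\end{lemma}

\begin{proof}
If $X,Y$ are orthonormal vectors in one eigenspace, then \eqref{eqn:4.2} gives
$0=g([A,K_X]X,Y)=\beta g(T,Y)$. This proves the first assertion.

For $X\in\cE$, \eqref{eqn:4.2} gives $(A-\nu)K(W,X)=\beta g(W,X)T$. So the
component of $K(W,X)$ in $\cE^\perp$ is $g(W,X)V$. By the symmetry of $K^\flat$,
this is the first identity in \eqref{eqn:4.4}. The choice $Z=T$ shows that
$\nu=g(V,T)$.

For the second identity, Lemma \ref{lem:4.1} allows us to assume that $Z$ lies in
another passive eigenspace, with eigenvalue $\nu'$. Then $T\cdot X=\nu X$ and
$T\cdot Z=\nu'Z$. By \eqref{eqn:4.2},
\[
\nu L_XL_Z=L_TL_XL_Z=L_XL_TL_Z=\nu'L_XL_Z.
\]
Hence $L_XL_Z=0$, and likewise $L_ZL_X=0$.

Now let $X\in\cE$ be a unit vector. Then $K(X,X)-V\in\cE$, and therefore
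$\beta Z=[K_Z,K_X]X=K(Z,V)-g(V,Z)V$. This is the third identity.

The first formula in \eqref{eqn:4.5} is clear for $W\perp\cE$. For $W\in\cE$ it
follows from $\tr K_W=0$ and $K^\flat(W,Z,Z)=0$. Finally,
$n\nu=\tr K_V=(d+1)\|V\|^2+(n-d)\beta$.
\end{proof}

\begin{lemma}\label{lem:4.4}
On an open set where $\beta\neq0$ and $K$ is nowhere pseudo-umbilical, $c$ is
locally constant.
\end{lemma}

\begin{proof}
At each point there are orthonormal vectors $Z,X\perp T$ with $\cR(Z,X)=0$.
Indeed, if $\dim\cD\geq2$, we take $Z\in\cD$ and use $n\geq3$. If $\dim\cD=1$,
then $T^\perp$ is the sum of at least two passive eigenspaces, and
\eqref{eqn:4.4} applies.

In a chart \eqref{eqn:2.6}, the curvature operator of $g$ on $\Lambda^2TN$ is
$f^{-2}(R^N-f'^2)$. Thus, at every point $(t,y)$, the number $f'^2+cf^2$ is an
eigenvalue of the curvature operator of $g_N$ at $y$. For fixed $y$ there are
finitely many such eigenvalues. Hence $0=(f'^2+cf^2)'=c'f^2$.
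\end{proof}

\subsection{The case of a passive eigenspace}\label{sect:4.3}~

\begin{proposition}\label{pro:4.1}
Consider an open set on which $\rho\neq0$, $\beta$ is a nonzero constant, the
eigenvalues of $A$ have constant multiplicities, and each eigendistribution is
passive everywhere or nowhere. If one of them is passive, then $K$ is
pseudo-umbilical.
\end{proposition}

\begin{proof}
Let $\cE$ be passive, with $\nu,d,\Pi,V,\Lambda$ as in Lemma \ref{lem:4.3} and
$\sigma$ as in \eqref{eqn:4.3}. Below, $X$ is a unit section of $\cE$, and
$Z,Z',Z''$ are sections of $\cE^\perp$. Since $X\perp T$,
\begin{equation}\label{eqn:4.6}
g(\sigma,T)=g(\nabla_XT,X)=\rho\neq0.
\end{equation}

\smallskip
\noindent\textit{Step 1: $\sigma$ is an eigenvector of $A$.}
Differentiating $K^\flat(X,Z,Z')=0$ along $X$ gives
\[
P(X,X,Z,Z')=K^\flat(\sigma,Z,Z')-g(\sigma,Z)g(V,Z')-g(V,Z)g(\sigma,Z').
\]
On the other hand, $\nabla_Z\Pi$ interchanges $\cE$ and $\cE^\perp$, while
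$K_{Z'}$ preserves both. So differentiating the first formula in \eqref{eqn:4.5}
gives $\tr(\Pi P_{ZZ'})=d\,g(\nabla_ZV,Z')$. Hence the right side of the last
display equals $g(\nabla_ZV,Z')$. Taking $Z'=V$ and using \eqref{eqn:4.4}, we
find $Z(\Lambda)=-2\Lambda g(\sigma,Z)$. Put
\[
\omega:=\nu-\tfrac{n+1}n\beta=\tfrac{d+1}n\Lambda.
\]
Then \eqref{eqn:4.3} yields
\begin{equation}\label{eqn:4.7}
Z(\nu)=-2\omega g(\sigma,Z),\ \ A\sigma=\nu^*\sigma,\ \
\nu^*:=\nu-2\omega=\tfrac{2(n+1)}n\beta-\nu.
\end{equation}
As $\sigma$ is nonzero and orthogonal to $\cE$, we have $\nu^*\neq\nu$. Thus
$\Lambda\neq0$.

\smallskip
\noindent\textit{Step 2: $\cE^\perp$ is totally geodesic.}
Put $\tau(Z,Z')=g(\nabla_ZZ',X)$. By \eqref{eqn:2.5}, $\tau(Z,T)=0$.
Differentiating $K^\flat(Z',Z'',X)=0$ along $Z$ gives
\begin{equation}\label{eqn:4.8}
P(Z,Z',Z'',X)=\tau(Z,K(Z',Z''))-g(V,Z'')\tau(Z,Z')-g(V,Z')\tau(Z,Z'').
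\end{equation}
For $Z''=V$ the right side equals $-\Lambda\tau(Z,Z')$, so $\tau$ is symmetric.
Hence $\tau(T,\cdot)=0$, and \eqref{eqn:4.8} vanishes for $Z=T$. By the symmetry
of $P$ it also vanishes for $Z''=T$, where it equals $\tau(Z,(A-\nu)Z')$.
Therefore $\tau=0$.

Consequently $\nabla_ZX\in\cE$, and $g(\nabla_WX,Z')=-g(W,X)g(\sigma,Z')$ for
every $W$. The definition of the curvature tensor now gives
\[
g(R(Z,X)X,Z')=-g(\nabla_Z\sigma,Z')-g(\sigma,Z)g(\sigma,Z').
\]
Since $\cR(Z,X)=0$, this means that
\begin{equation}\label{eqn:4.9}
\nabla_Z\sigma=-cZ-g(\sigma,Z)\sigma.
\end{equation}

\smallskip
\noindent\textit{Step 3: a trace identity.}
Let $\Sigma$ be a leaf of $\cE^\perp$, and put $s=\|\sigma\|^2$. The restriction
of $A$ to $\Sigma$ is a Codazzi tensor with trace $nf^2-d\nu$, so its divergence
is the gradient of that function. Using \eqref{eqn:4.6}, \eqref{eqn:4.7},
\eqref{eqn:4.9} and $\nabla f^2=2\rho T$, we compute on $\Sigma$ that
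\begin{align*}
\operatorname{div}(A\sigma)&=2n\rho^2+2d\omega s-c(nf^2-d\nu)-\nu^*s,\\
\operatorname{div}(\nu^*\sigma)&=2\omega s-c(n-d)\nu^*-\nu^*s.
\end{align*}
The two left sides agree. Hence
\begin{equation}\label{eqn:4.10}
n(2\rho^2-cf^2)+2(d-1)\omega s+c\bigl(d\nu+(n-d)\nu^*\bigr)=0.
\end{equation}
The gradients on $\Sigma$ of the functions that occur here are
\[
\nabla(2\rho^2-cf^2)=-6c\rho T,\ \
\nabla\nu=\nabla\omega=-\nabla\nu^*=-2\omega\sigma,\ \
\nabla s=-2(c+s)\sigma.
\]
If $c=0$, the gradient of \eqref{eqn:4.10} gives $(d-1)\omega s=0$. Then
\eqref{eqn:4.10} gives $\rho=0$, a contradiction. So $c\neq0$, and the gradient
of \eqref{eqn:4.10} shows that $T$ is a multiple of $\sigma$. Thus $AT=\nu^*T$,
and $T^\perp$ is the sum of the passive eigenspaces.

The argument applies to each of them. By \eqref{eqn:4.7}, the eigenvalue $\nu$ is
determined by the eigenvalue $\nu^*$ of $T$. So there is only one passive
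eigenspace, and $K$ is pseudo-umbilical.
\end{proof}

\subsection{The case without passive eigenspaces}\label{sect:4.4}~

\begin{proposition}\label{pro:4.2}
There is no nonempty open set on which $\rho\neq0$, $\beta$ is a nonzero
constant, and $\cD=TM$.
\end{proposition}

\begin{proof}
On such a set $\cA$ is spanned by the powers of $T$. By \eqref{eqn:4.2} it is the
quotient of a polynomial ring by the characteristic polynomial of $L_T$. After
shrinking the set, we may assume that the distinct complex roots $\nu_j$ of this
polynomial are smooth and have constant multiplicities $m_j$. Each root defines a
smooth character $V_j$ with $g(V_j,T)=\nu_j$. Computing $\tr L_X$ gives
$nT=\sum m_jV_j$. Write $\Lambda_j=\Lambda(V_j)$.

\smallskip
\noindent\textit{Step 1: the roots are simple.}
If $\Lambda_j=0$ at some point, then the trace of \eqref{eqn:2.11}, together with
\eqref{eqn:2.3}, gives $0=n\rho\,g(V_j,V_j)=n\rho\beta$. This is impossible, so
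$\Lambda_j\neq0$. By Lemma \ref{lem:2.2}, $S_j:=\nabla V_j$ is symmetric and
\begin{equation}\label{eqn:4.11}
g(V_i,V_j)=\beta+\delta_{ij}\Lambda_j.
\end{equation}
It follows that $n\nu_j=m_j\Lambda_j+(n+1)\beta$. On the other hand,
\eqref{eqn:2.10} gives $n\nu_j=\tr K_{V_j}=\Lambda_j+(n+1)\beta$. Hence $m_j=1$.
So there are $n+1$ characters, and the $\Lambda_j$ are pairwise distinct.

By \eqref{eqn:4.11}, the coefficients of any linear relation among the $V_j$ are
proportional to the numbers $1/\Lambda_j$. Thus any $n$ of the $V_j$ form a basis.

\smallskip
\noindent\textit{Step 2: the connection.}
From now on $i,j,k$ are distinct indices. Differentiating \eqref{eqn:4.11} gives
$S_iV_j+S_jV_i=0$. So $g(S_iV_j,V_k)$ is skew in $i,j$ and symmetric in $j,k$,
and therefore vanishes. Both $S_jV_i$ and $V_i-V_j$ are thus orthogonal to the
$n-1$ remaining characters. Hence there are functions $\kappa_{ij}=\kappa_{ji}$
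with $S_jV_i=\kappa_{ij}(V_i-V_j)$. This gives
\begin{equation}\label{eqn:4.12}
V_i(\Lambda_j)=-2\kappa_{ij}\Lambda_j,\ \ [V_i,V_j]=2\kappa_{ij}(V_i-V_j).
\end{equation}
The sum of all the $S_l$ is $n\rho I$. Evaluating this identity on $(V_i,V_j)$, we
obtain
\begin{equation}\label{eqn:4.13}
\kappa_{ij}(\Lambda_i+\Lambda_j)=u,\ \ u:=-n\beta\rho\neq0.
\end{equation}
By \eqref{eqn:2.7}, $V_i(u)=\beta c\,(\Lambda_i+(n+1)\beta)$.

\smallskip
\noindent\textit{Step 3: the integrability condition.}
Applying the bracket in \eqref{eqn:4.12} to a local logarithm of $\Lambda_k$, we
get
\begin{equation}\label{eqn:4.14}
V_i(\kappa_{jk})-V_j(\kappa_{ik})=2\kappa_{ij}(\kappa_{ik}-\kappa_{jk}).
\end{equation}
Write $(x,y,z)=(\Lambda_i,\Lambda_j,\Lambda_k)$ and $Q=(x+y)(y+z)(x+z)$. By
\eqref{eqn:4.12} and \eqref{eqn:4.13},
\[
V_i(\kappa_{jk})=\frac{\beta c\,(x+(n+1)\beta)}{y+z}
+\frac{2u^2}{Q}\Bigl(x+\frac{2yz}{y+z}\Bigr).
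\]
The right side of \eqref{eqn:4.14} is $2u^2(y-x)/Q$. Substitute these
expressions, multiply by $Q(x+z)(y+z)$, and divide by $x-y$. The result is
\begin{equation}\label{eqn:4.15}
\beta c\,\bigl(e_1+(n+1)\beta\bigr)Q+4u^2e_2=0,
\end{equation}
where $e_1,e_2,e_3$ are the elementary symmetric functions of $x,y,z$. Note that
$Q=e_1e_2-e_3$.

Since $n\geq3$, we can choose four of the $\Lambda_j$ at a fixed point. Let
$s_1,s_2,s_3$ be their first three elementary symmetric functions. For the triple
that omits the value $w$,
\[
e_1=s_1-w,\ \ e_2=w^2-s_1w+s_2,\ \ Q=s_1e_2-s_3.
\]
So the left side of \eqref{eqn:4.15} is a polynomial in $w$ of degree at most
three with four distinct roots, and it vanishes identically. Its coefficient of
$w^3$ is $-\beta cs_1$, so $\beta cs_1=0$. Its coefficient of $w^2$ is then
$4u^2$. This contradicts $u\neq0$.
\end{proof}

\subsection{The case $\beta=0$}\label{sect:4.5}~

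\begin{proposition}\label{pro:4.3}
Suppose that $\beta\equiv0$ and $\rho\neq0$ on a nonempty open set. Then
$\tilde c=0$, and near each point of an open dense subset there are coordinates in
which $\rho$ is constant and
\begin{equation}\label{eqn:4.16}
g=\sum_{j=1}^ndx_j^2,\ \ K^\flat=n\rho\sum_{j=1}^nx_j\,dx_j^3.
\end{equation}
\end{proposition}

\begin{proof}
We work where the eigenvalues $\nu_j$ of $A$ have constant multiplicities $d_j$.
Let $\cE_j$, $\Pi_j$ and $\sigma_j$ be the corresponding distributions,
projections and fields from \eqref{eqn:4.3}, and put $T_j=\Pi_jT$. By
\eqref{eqn:4.2}, every $K_X$ preserves every $\cE_j$. Hence $K(\cE_i,\cE_j)=0$
for $i\neq j$, and
\[
\tr(\Pi_jK_X)=ng(T_j,X),\ \ d_j\nu_j=n\|T_j\|^2\geq0.
\]
As before, $\tr((\nabla_Y\Pi_j)K_X)=0$. Thus $ng(\nabla_YT_j,X)=\tr(\Pi_jP_{XY})$,
and $\nabla T_j$ is symmetric. For $Z\perp\cE_j$ it follows that
\[
Z(\|T_j\|^2)=2g(\nabla_{T_j}T_j,Z)=-2\|T_j\|^2g(\sigma_j,Z),
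\]
that is, $Z(\nu_j)=-2\nu_jg(\sigma_j,Z)$. Comparison with \eqref{eqn:4.3} gives
$(A+\nu_j)\sigma_j=0$. The eigenvalues are nonnegative and distinct, so $A+\nu_j$
is positive definite on $\cE_j^\perp$. Hence $\sigma_j=0$, and $\nu_j$ is constant
along $\cE_j^\perp$.

For $X,Y\in\cE_j$ we now have $g(\nabla_XT_j,Y)=g(\nabla_XT,Y)=\rho g(X,Y)$. So
all $T_j$ are nonzero on an open dense set. There $T_j(\nu_j)\neq0$, which forces
$d_j=1$. Write $T_j=l_je_j$ with $e_j$ a unit field. Then $dl_j=\rho e_j^\flat$
and $d(l_je_j^\flat)=0$, so the orthonormal coframe $\{e_j^\flat\}$ is closed.

It follows that $g$ is flat. Hence $\tilde c=c=0$ and $\rho$ is constant. The
coordinates $x_j=l_j/\rho$ give \eqref{eqn:4.16}.
\end{proof}

\section{Proofs of the main theorems}\label{sect:5}

The results of Section \ref{sect:4} combine into the following statement.

\begin{theorem}\label{thm:5.1}
Let $n\geq3$, and let $(g,K)$ satisfy \eqref{eqn:2.2} and \eqref{eqn:2.5} with
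$\nabla T\not\equiv0$. Let $U\subset M_0$ be the open set where $\rho\neq0$ and
$K$ is not pseudo-umbilical.
\begin{enumerate}
\item[(1)] If $U\neq\emptyset$, then $\tilde c=0$, and \eqref{eqn:4.16} holds near
each point of an open dense subset of $U$.
\item[(2)] If $\tilde c\neq0$, then $K$ is pseudo-umbilical on all of $M_0$, and
$\rho\neq0$ on a dense set.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\beta\neq0$ somewhere in $U$. By Lemma \ref{lem:4.4}, $\beta$ is a
nonzero constant on an open subset of $U$. After shrinking this subset, we may
assume that the multiplicities of $A$ are constant and that each
eigendistribution is passive everywhere or nowhere. By Proposition \ref{pro:4.1}
none is passive. So $\cD=TM$ by Lemma \ref{lem:4.3}, which contradicts Proposition
\ref{pro:4.2}. Hence $\beta\equiv0$ on $U$, and (1) follows from Proposition
\ref{pro:4.3}.

Let $\tilde c\neq0$, and take a chart \eqref{eqn:2.6} in which $f$ is not
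constant. By (1), $K$ is pseudo-umbilical on the closure of $\{f'\neq0\}$. On each
complementary interval, $T$ and $A$ are parallel by Lemma \ref{lem:4.2}, so the
property propagates from an endpoint. Thus on the whole chart
\begin{equation}\label{eqn:5.1}
K(E,E)=aE,\ \ K(E,X)=bX\ \ (X\perp E),\ \ a+(n-1)b=nf
\end{equation}
for some functions $a$ and $b$.

Put $q=f'/f$, and let $X\perp E$ be a unit vector. We use the identities
$P(X,E,E,E)=P(E,X,E,E)$, $P(E,E,X,X)=P(X,X,E,E)$ and $g([K_E,K_X]X,E)=\beta$.
They give, in this order,
\begin{equation}\label{eqn:5.2}
X(a)=0,\ \ b'=q(a-2b),\ \ \beta=b(a-b).
\end{equation}
So $a$ and $b$ depend only on $t$, and $(f,f',b)$ solves the autonomous system
\[
f''=-f\bigl(\tilde c+\varepsilon nb(f-b)\bigr),\ \
b'=\tfrac{f'}f\bigl(nf-(n+1)b\bigr).
\]
If $f'$ vanished on an interval, this solution would be an equilibrium, and $f$
would be constant.

Hence in every chart $\rho$ vanishes either identically or on a nowhere dense
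set. Since $M_0$ is connected and $\rho\not\equiv0$, the second case always
holds. This proves (2).
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:1.1}}\label{sect:5.1}~

Now $\tilde c=\varepsilon=1$. If $T\equiv0$, we are in case $(a)$ with $\ell=1$.

Suppose next that $T$ is parallel and nonzero. Then $c=0$ and $\beta=-1$.
Identify $\one$ with $\ii F$, so that $\cA$ is the Lagrangian subspace
$TM\oplus\mathbb R\ii F$ and $\cA\otimes\mathbb C=\mathbb C^{n+1}$. Extend
$\nabla$ to $\cA$ by $\nabla\one=0$. Then \eqref{eqn:2.1} reads
\begin{equation}\label{eqn:5.3}
D_X=\nabla_X+\ii L_X.
\end{equation}
The operator $L_T$ is self-adjoint. It is $\nabla$-parallel by Lemma
\ref{lem:4.2}, and it commutes with every $L_X$. By \eqref{eqn:5.3}, it is a
constant Hermitian matrix.

Let $\mathbb C^{n+1}=\mathbb C^{m_1}\oplus\cdots\oplus\mathbb C^{m_\ell}$ be its
eigenspace decomposition, with projections $\Pi_j$, and write
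$F=(F_1,\ldots,F_\ell)$. Each $\Pi_j$ is a polynomial in $L_T$. Hence
$\epsilon_j:=\Pi_j\one=\ii F_j$ is a parallel section of $\cA$, and
$L_{\epsilon_j}=\Pi_j$ by \eqref{eqn:4.2}. In particular $\alpha_j:=|F_j|$ is a
positive constant. The tangent bundle is the orthogonal sum of the parallel
distributions
\[
\mathcal F=\Bigl\{\sum x_j\epsilon_j:x\in V_\alpha\Bigr\},\ \
\mathcal N_j=\Pi_j\cA\cap\epsilon_j^\perp.
\]
So $M^n$ is locally a Riemannian product $V_\alpha\times N_1\times\cdots\times
N_\ell$.

The derivative of $F_j$ along $\sum x_k\epsilon_k$ is $\ii x_jF_j$, and its
derivative along $\mathcal N_k$ vanishes for $k\neq j$. Therefore
$F_j=\alpha_je^{\ii x_j}\psi_j(y_j)$. Each $\psi_j$ is a Legendrian immersion,
because $\mathcal N_j\perp\ii F_j$. Finally $T=L_T\one$ lies in $\mathcal F$, so
all $\psi_j$ are minimal by Proposition \ref{pro:3.1}. This is case $(a)$.

Suppose now that $\nabla T\not\equiv0$. By Theorem \ref{thm:5.1}, equations
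\eqref{eqn:5.1} and \eqref{eqn:5.2} hold on $M_0$. Put $\zeta=q+\ii b$. Since
$q'+q^2=-c=-1-b(a-b)$, we have $\zeta'=\ii a\zeta-1-\zeta^2$. By \eqref{eqn:2.1},
the nonzero vector $W:=E-\zeta F$ satisfies
\[
D_XW=0\ \ (X\perp E),\ \ D_EW=(\ii a-\zeta)W.
\]
So $W$ spans a fixed complex line. We take it to be the last factor of $\mathbb
C^n\oplus\mathbb C$ and write $F=(F_1,F_2)$.

Every tangent vector $X\perp E$ is Hermitian orthogonal to $W$. Hence
$F_2=\gamma_2(t)$, and $r:=|F_1|=(1+|\zeta|^2)^{-1/2}$. The first component of $W$
vanishes, which means that $\partial_tF_1=\zeta F_1$. Thus
$F_1=\gamma_1(t)\psi(y)$, with $\gamma_1'=\zeta\gamma_1$ and $|\psi|=1$.

Because $F$ is Legendrian, so are $\psi$ and the unit speed curve $\gamma$. By
Proposition \ref{pro:3.2}, $\psi$ is minimal. Lastly $r'/r=q=f'/f$, so
$nf=(n+2)\mu r$ for a constant $\mu>0$, and $r$ is not constant. With
\eqref{eqn:5.1} this gives \eqref{eqn:1.2}. This is case $(b)$.\qed

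\subsection{Completion of the proofs of Theorem \ref{thm:1.2} and Corollary
\ref{cor:1.1}}\label{sect:5.2}~

If $\nabla T=0$, the preceding argument applies globally on the universal cover,
by the de Rham theorem. This gives $(a)$.

Otherwise, $r$ and $b$ are globally defined on the connected set $M_0$. Hence
$\mu$ and $\lambda$ are global constants. The line $\mathbb CW$ is also fixed
globally. Let $N$ be a leaf of $E^\perp$ in a regular level set of $r$. This level
set is closed in $M^n$, so $N$ is complete, and it is compact if $M^n$ is.

The integral curves of $E$ are unit speed geodesics, and the flow of $E$ maps
leaves to leaves. The open sets swept out by two leaves are equal or disjoint. So
the flow defines a surjective local isometry from a warped product $I\times N$
onto $M_0$, where $I$ is the maximal interval in Proposition \ref{pro:3.2}. In
this parametrization $F$ is given by \eqref{eqn:1.3}.

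If $\lambda\neq0$, then $I=\mathbb R$ and $r$ is periodic. So $T$ has no zeros and
the warped product is complete. The local isometry is then a covering, which gives
$(c)$.

If $\lambda=0$, every integral curve of $E$ reaches a zero of $T$ in finite time.
Since $\|K\|$ stays bounded there, \eqref{eqn:3.3} forces $K_\psi=0$. Thus
$\psi(N)$ is a totally geodesic sphere, which gives $(b)$. Theorem \ref{thm:1.2}
is proved.

For fixed $y\in N$, the right side of \eqref{eqn:3.1} is strictly increasing in
$r$. So the scalar curvature is not constant in case $(b)$ of Theorem
\ref{thm:1.1}. In case $(c)$ of Theorem \ref{thm:1.2}, the function
$\operatorname{Ric}(E,E)=-(n-1)r''/r$ changes sign. This proves Corollary
\ref{cor:1.1}.\qed

\subsection{Completion of the proof of Theorem \ref{thm:1.3}}\label{sect:5.3}~

Part (1) is Theorem \ref{thm:5.1}(2). For part (2), note that \eqref{eqn:4.16}
gives the metric and the cubic form of a product of $n$ plane curves whose
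curvature is $n\rho$ times arc length. These curves are Cornu spirals. A Lagrangian
immersion is determined up to congruence by $g$ and $K$, so (2) follows from
Theorem \ref{thm:5.1}(1).\qed

\subsection{Completion of the proof of Theorem \ref{thm:1.4}}\label{sect:5.4}~

The use of global coordinates below is modelled on the study of space forms with
flat normal bundle \cite{DOV21,Moo72,Nik98}. For the local theory of Lagrangian
space forms see \cite{Toj01}. Let $\tilde M$ be the universal cover of $M^n$.

If $c>1$, then $\tilde M$ is compact, and the gradient field $T$ vanishes
somewhere. At such a point \eqref{eqn:2.4} gives $c\leq1$, a contradiction.

Let $c<1$, and form $\cA$ with $\beta=c-1$. By \eqref{eqn:2.2} and
\eqref{eqn:2.9} the $L_x$ commute, so $\cA$ is associative. Extend $g$ to $\cA$ by
$\one\perp TM$ and $\|\one\|^2=-1/\beta$. This inner product is positive definite,
and each $L_x$ is self-adjoint. Hence $\cA_p\cong\mathbb R^{n+1}$ as an algebra.

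There are thus exactly $n+1$ characters $V_0,\ldots,V_n$ at each point, and they
are real. The eigenvalues of $L_X$ are the numbers $g(V_j,X)$, which are simple
for generic $X$. So the $V_j$ are smooth fields on $\tilde M$. Since
$\Lambda(V_j)>0$, Lemma \ref{lem:2.2} shows that $V_j=\nabla v_j$ for some
functions $v_j$. Define
\[
w=(v_1-v_0,\ldots,v_n-v_0):\tilde M\to\mathbb R^n.
\]

We have $L_X\one=X\perp\one$. So the spectrum of $L_X$ contains $0$ in its convex
hull, and its spectral radius is at least $\sqrt{-\beta}\,\|X\|$. By
\eqref{eqn:2.4}, $\|K\|$ is bounded by a constant times $1+\|H\|$. Hence, for a
constant $C=C(n,c)$,
\begin{equation}\label{eqn:5.4}
\tfrac12\sqrt{1-c}\,\|X\|\leq|dw(X)|\leq C(1+\|H\|)\|X\|.
\end{equation}
By the first inequality, $w$ pulls the Euclidean metric back to a complete metric.
So $w$ is a covering, and hence a diffeomorphism with Lipschitz inverse. In
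particular $\tilde M$ is not a sphere, and $c\leq0$.

Let $c<0$. A deck transformation permutes the $V_j$, so one of its powers changes
$w$ by a translation. This power is an isometry of hyperbolic space with bounded
displacement, hence the identity. The deck transformation therefore has finite
order. It then has a fixed point and is trivial. Thus $M^n=\tilde M$.

Finally, \eqref{eqn:5.4} shows that $w(B_R)$ lies in a Euclidean ball of radius
$CR(1+\max_{B_R}\|H\|)$, and that the Jacobian of $w$ is bounded below. Comparing
volumes gives, for $R\geq1$ and a constant $C'>0$,
\[
1+\max_{B_R}\|H\|\geq\frac{C'}{R}\exp\Bigl(\frac{n-1}n\sqrt{-c}\,R\Bigr).
\]
This proves Theorem \ref{thm:1.4}.\qed

\end{document}
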